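\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbf M}
\newcommand{\rr}{\mathbf r}
\newcommand{\sX}{\mathsf X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
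\newcommand{\sZ}{\mathsf Z}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\begin{document}
\title[Shifted super Yangians and $W$-superalgebras of types A and Q]{On shifted super Yangians and finite $W$-superalgebras of types A and Q}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach shifted super Yangians to every Frobenius superalgebra $A$, and prove that their truncations are the finite $W$-superalgebras of the matrix Lie superalgebras over $A$. In particular, the finite $W$-superalgebra of an arbitrary nilpotent orbit of the queer Lie superalgebra $\q_N$ is a truncated shifted queer Yangian, and we present it by generators and relations. The results hold over every commutative ring containing $1/2$.
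\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nilpotent element $e$ of a reductive Lie algebra $\g$ determines an associative algebra, the finite $W$-algebra \cite{Pr,GG}. It is $U(\g)$ when $e=0$, and it is the center of $U(\g)$ when $e$ is regular \cite{Ko}. It is defined as an algebra of invariants, and this definition supplies neither generators nor relations.

Yangians, by contrast, are defined by generators and relations. Nazarov introduced their super versions, both for the general linear Lie superalgebra $\gl_{m|n}$ \cite{Na1} and for the queer Lie superalgebra $\q_n$ \cite{Na2}.

Following work of Ragoucy and Sorba \cite{RS} on nilpotent matrices with equal Jordan blocks, Brundan and Kleshchev \cite{BK2} proved that every finite $W$-algebra of $\gl_N(\C)$ is a truncated shifted Yangian. Goodwin and Topley \cite{GT2} carried this to positive characteristic. For $\gl_{M|N}(\C)$, the rectangular case is treated in \cite{BR} and the principal case in \cite{BBG}. Peng \cite{Pe1} proved the theorem when $e$ has a single Jordan block on the even subspace and no shorter block on the odd subspace. He later removed this restriction \cite{Pe2}; see \cite{LP} for applications.

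Much less is known for $\q_N$, whose finite $W$-superalgebras were defined by Zhao \cite{Zh}. Poletaeva and Serganova \cite{PS1,PS2} showed that, when all Jordan blocks have the same size, the $W$-superalgebra is a homomorphic image of Nazarov's Yangian. The case of an arbitrary nilpotent orbit is posed as a problem in \cite{PS2}, in \cite{Pe2}, and by Chang and Wang \cite{CW}, who found a Drinfeld presentation of the unshifted queer Yangian.

In this article we solve this problem, by proving one theorem that covers both families. Let $A$ be a Frobenius superalgebra over a commutative ring $\kk$, with a decomposition $1=\eps_1+\dots+\eps_n$ into idempotents. A pyramid $\pi$ with $n$ rows determines a Lie superalgebra of matrices over $A$ and a finite $W$-superalgebra $\W_\pi$. It also determines a shift matrix $\sigma$ and a level $\ell$. Our main result (Theorem~\ref{main}) is an explicit isomorphism of filtered superalgebras
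\[
Y^\ell(\sigma)\xrightarrow{\ \sim\ }\W_\pi ,
\]
where $Y^\ell(\sigma)$ is a truncated shifted Yangian attached to $A$. When the idempotents are full, as in each of the following cases, we also obtain a presentation of $\W_\pi$.
\begin{itemize}
\item Matrices over the Clifford algebra on one generator give $\q_N$, with an arbitrary nilpotent orbit (Corollary~\ref{queer}).
\item A matrix superalgebra gives $\gl_{M|N}$. This recovers the isomorphisms of \cite{Pe1,Pe2} and extends them to $\mathbb Z[\frac12]$ and to all fields of odd characteristic.
\item Matrices over $\kk[t]/(t^r)$ give the truncated current algebras of $\gl_N$.
\end{itemize}
We do not treat superalgebras with nonzero odd part when $2$ is not invertible, nor the orthosymplectic and periplectic families.

The proofs in \cite{BK2,Pe1,Pe2} start from a presentation of the shifted Yangian and check the required homomorphisms relation by relation. We go in the opposite direction. We factor the RTT matrix as $T=N_-T_\sigma N_+$, where $N_\pm$ are unitriangular and carry the low-degree modes, and we define the shifted Yangian by the coefficients of $T_\sigma$. A uniqueness property of this factorization, valid in bimodules (Lemma~\ref{transport}), yields both the baby comultiplications and the invariance of the generators of $\W_\pi$. The PBW theorem and the presentation come afterwards.

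Several ingredients are adapted from earlier work. The baby comultiplications and the sum over paths in \eqref{Wdef} are due to Brundan and Kleshchev \cite{BK2} in the case of $\gl_N$. Their interpretation through quasideterminants is developed in \cite{DKV,DFV}, and a gauge-covariant Lax matrix underlies the rectangular construction of \cite{AM}. Our factorization is modeled on the description of slices in affine Grassmannians by Gauss decomposition; cf.\ \cite{KWWY}. Twisting the spectral parameter by the Nakayama automorphism follows Savage \cite{Sa}.

The sections are arranged as follows. We define the shifted Yangians in \S2 and their baby comultiplications in \S3. In \S4 we define $\W_\pi$, and in \S5 we construct its generators. The PBW theorem is proved in \S6 and the presentation in \S7. The main theorem is stated and proved in \S8.

\emph{Notation:} The base $\kk$ is a commutative ring, and $2$ is invertible in $\kk$ unless $A$ is purely even. Tensor products obey the Koszul sign rule and brackets are supercommutators. A formula that is linear in homogeneous arguments is written for even arguments. For an odd argument $x$ it is to be applied to $\zeta x$, where $\zeta$ is an odd variable adjoined to $\kk$; this determines all signs. All generating series are even. Associative superalgebras are also regarded as Lie superalgebras, and $U(\,\cdot\,)$ denotes the enveloping algebra. An ordered supermonomial is a product, taken in a fixed order, in which no odd factor is repeated.

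\section{Shifted super Yangians}

\subsection{The Yangian of a Frobenius superalgebra}
Let $A$ be a superalgebra with an even linear form $\tr$ such that the pairing $\tr(ab)$ is perfect. The Nakayama automorphism $\psi$ is defined by $\tr(ab)=\tr(b\,\psi(a))$, and we write $\bar a=\psi^{-1}(a)$. Fix a decomposition $1=\eps_1+\dots+\eps_n$ into even orthogonal idempotents fixed by $\psi$. We assume that each $A_{ij}=\eps_iA\eps_j$ has a finite homogeneous basis, and we fix one. Subscripts $ij$, and words such as ``triangular'', refer to this decomposition. We call $\eps_i$ \emph{full} if $A\eps_iA=A$. Let $\{b^\vee\}$ be the dual basis, so that $\tr(b_1^\vee b_2)=\delta_{b_1,b_2}$, and put
\[
\sX=\sum_b b\otimes b^\vee\in U(A)\otimes A .
\]

Let $K=A((u^{-1}))$ be the ring of skew Laurent series in an even variable $u$ with $ua=\bar a u$. Write $z=z_++z_-$ according to
\[
K=R\oplus K_-,\qquad R=A[u],\quad K_-=u^{-1}A[[u^{-1}]].
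\]
The form $\tau(\sum a_mu^m)=\tr(a_{-1})$ satisfies
\[
\tau(yz)=\tau(zy),\qquad \tau(y_+z)=\tau(yz_-),
\]
and it identifies $K_-$ with the dual of $R$. For a supermodule $V$ put $V\ho K=(V\otimes A)((u^{-1}))$. The \emph{coefficients} of $Z\in V\ho K$ are the elements
\[
Z^{(x)}=\tau(Zx)\in V\qquad(x\in R).
\]
For $x\in Au^m$ we put $\deg x=m$, and we say that $Z^{(x)}$ has \emph{canonical degree} $m+1$ and \emph{loop degree} $m$.

We write $Z'=Z\otimes1$ and $Z''=1\otimes Z$ in the tensor square of $K$, expanded as Laurent series in $(u')^{-1}$ whose coefficients are Laurent series in $(u'')^{-1}$. Put
\[
\rr=\sum_{m\ge0}\sum_b(-1)^{|b|}\,u^{-m-1}b^\vee\otimes bu^m=\sum_{i,j}\rr_{ij},
\]
where $\rr_{ij}$ has its first factor in $K_{ij}$ and its second in $K_{ji}$. The \emph{contraction with} $x\in K$ is the map $V\mapsto(\tau\otimes\id)(Vx')$. It sends
\begin{equation}\label{contr}
\rr\mapsto x_+,\qquad \rr Z'\mapsto(Zx)_+,\qquad Z'\rr\mapsto(xZ)_+ .
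\end{equation}

\begin{definition}
The \emph{Yangian} $Y=Y(A)$ is generated by the coefficients of a series $T\in1+Y\ho K_-$, subject to
\begin{equation}\label{RTT}
(1+\rr)T'T''=T''T'(1+\rr).
\end{equation}
\end{definition}

By \eqref{contr}, this relation is equivalent to
\begin{equation}\label{RTT2}
[T^{(x)},T]=T(xT)_+-(Tx)_+T\qquad(x\in R).
\end{equation}
Pairing with $y\in R$ gives, for homogeneous $x$ and $y$,
\begin{equation}\label{RTT3}
[T^{(x)},T^{(y)}]=T^{([x,y])}+\text{quadratic terms of loop degree }\deg x+\deg y-1 .
\end{equation}
Reversing all products preserves \eqref{RTT2}. Hence $Y(A^{\rm op})=Y(A)^{\rm op}$, and we refer to this as \emph{duality}.

\begin{example}\label{ex}
Let $P$ denote the super permutation operator.

(A) Let $A$ be the endomorphism algebra of a free supermodule of rank $n$, whose basis has any sequence of parities. Let $\eps_i$ be the diagonal matrix units and $\tr=-\str$. Then $\psi=\id$ and $\rr=-P/(u'-u'')$, so $Y$ is the super Yangian of \cite{Na1}.

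(Q) Let $A\subset\End(\kk^{n|n})$ consist of the matrices $\left(\begin{smallmatrix}a&b\\ b&a\end{smallmatrix}\right)$, so that $A=\q_n$ as a Lie superalgebra. Let $\tr$ be minus the trace of $a$, and let $\eps_i$ be given by the diagonal matrix units in $a$. Then $\psi$ is the parity automorphism. Let $\eta$ be the involution $\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\mapsto\left(\begin{smallmatrix}d&c\\ b&a\end{smallmatrix}\right)$. The substitution $u=z\operatorname{diag}(1,-1)$ identifies $K$ with the matrix series satisfying $\eta(Z(z))=Z(-z)$, and $\tau$ with $-\frac12\operatorname{res}_z\str$. Consequently
\[
1+\rr=1-\frac{P}{z'-z''}-\frac{(\id\otimes\eta)P}{z'+z''},
\]
and $Y$ is the queer Yangian $Y(\q_n)$ of \cite{Na2}.

In both cases every $\eps_i$ is full.
\end{example}

\begin{lemma}
There are homomorphisms $\Delta:Y\to Y\otimes Y$ and $\ev:Y\to U(A)$ such that $\Delta(T)$ is the product of the two copies of $T$, and $\ev(T)=L:=1+u^{-1}\sX$.
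\end{lemma}

\begin{proof}
Solutions of \eqref{RTT} with supercommuting coefficients can be multiplied, which gives $\Delta$. We check \eqref{RTT2} for $L$. The map $x\mapsto L^{(x)}$ is the algebra homomorphism $R\to A$ that kills $u$. If $x\in uR$, then $xL$ and $Lx$ are polynomials and both sides vanish. If $x\in A$, the right side is $Lx-xL$. Its pairing with $y\in R$ is $L^{([x,y])}=[L^{(x)},L^{(y)}]$, as required.
\end{proof}

We denote by $\ev_p:Y\to U(A)^{\otimes p}$ the iterated comultiplication followed by $\ev^{\otimes p}$. If $f$ is a sum of some of the $\eps_i$, we put $L_f=1+u^{-1}f\sX f$. Its coefficients lie in $U(fAf)$.

\subsection{Shifts}
A \emph{shift matrix} is a matrix $\sigma=(s_{ij})_{1\le i,j\le n}$ of non-negative integers with $s_{ij}+s_{jk}=s_{ik}$ whenever $|i-j|+|j-k|=|i-k|$. It follows that $s_{ij}+s_{jk}\ge s_{ik}$ in general. Hence the following are closed under multiplication:
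\begin{gather*}
K^\sigma=\bigoplus_{i,j}u^{-s_{ij}}(K_-)_{ij},\qquad R^\sigma=\bigoplus_{i,j}u^{s_{ij}}R_{ji},\\
\n_+=\bigoplus_{i<j}u^{-s_{ij}}R_{ij},\qquad \n_-=\bigoplus_{i>j}u^{-s_{ij}}R_{ij}.
\end{gather*}
The form $\tau$ identifies $K^\sigma$ with the dual of $R^\sigma$. Let $\bB^\sigma$ be the basis of $R^\sigma$ consisting of the elements $bu^m$, with $b$ in the basis of $A_{ji}$ and $m\ge s_{ij}$.

Let $V$ be a superalgebra and $Z\in1+V\ho K_-$. There is a unique Gauss decomposition $Z=FDE$, with $F$ lower unitriangular, $D$ diagonal and $E$ upper unitriangular. There are also unique factorizations into unitriangular matrices
\[
F=N_-F_\sigma,\quad E=E_\sigma N_+,\qquad N_\pm\in1+V\otimes\n_\pm,\quad F_\sigma,E_\sigma\in1+V\ho K^\sigma .
\]
Indeed, the equations $E_{ij}=(E_\sigma)_{ij}+(N_+)_{ij}+\sum_{i<h<j}(E_\sigma)_{ih}(N_+)_{hj}$ are solved uniquely by induction on $j-i$, and likewise for $F$. The same induction shows that $N_\pm\in1+V\ho K_-$. We put
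\[
Z_\sigma=F_\sigma DE_\sigma\in1+V\ho K^\sigma,\qquad\text{so that}\quad Z=N_-Z_\sigma N_+ .
\]
This construction commutes with homomorphisms of $V$. For $x\in\bB^\sigma$ it gives
\begin{equation}\label{lead}
Z_\sigma^{(x)}=Z^{(x)}+\text{products of at least two coefficients of }Z,
\end{equation}
where each product has canonical degree $\deg x+1$.

\begin{definition}
The \emph{shifted Yangian} $Y(\sigma)$ is the subalgebra of $Y$ generated by the coefficients of $T_\sigma$.
\end{definition}

Duality exchanges $E$ with $F$ and replaces $\sigma$ by its transpose. The next lemma is our main tool.

\begin{lemma}\label{transport}
Let $\cB$ be a $(V,\dot V)$-bimodule with an even element $v$. Let $Z\in1+V\ho K_-$ and $\dot Z\in1+\dot V\ho K_-$. Suppose that
\[
Z\,\Theta_+=\Theta_-\dot Z\qquad\text{for some }\ \Theta_\pm\in v+\cB\otimes\n_\pm .
\]
Then $Z_\sigma v=v\dot Z_\sigma$.
\end{lemma}

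\begin{proof}
Inserting the Gauss decompositions gives
\[
D\,(E\Theta_+\dot E^{-1})=(F^{-1}\Theta_-\dot F)\,\dot D .
\]
The left side is upper triangular with diagonal $Dv$, and the right side is lower triangular with diagonal $v\dot D$. Hence $Dv=v\dot D$, $E\Theta_+=v\dot E$ and $\Theta_-\dot F=Fv$. The second identity can be written as
\[
N_+\Theta_+\dot N_+^{-1}=E_\sigma^{-1}v\dot E_\sigma .
\]
The left side lies in $v+\cB\otimes\n_+$ and the right side in $v+\cB\ho K^\sigma$. So both equal $v$, and $E_\sigma v=v\dot E_\sigma$. In the same way $F_\sigma v=v\dot F_\sigma$.
\end{proof}

\section{Baby comultiplications}

\begin{theorem}\label{baby}
{\rm(1)} Suppose that $s_{1n}>0$. Let $m$ be maximal with $s_{m,m+1}>0$, and put $f=\eps_{m+1}+\dots+\eps_n$. Obtain $\dot\sigma$ from $\sigma$ by subtracting $1$ from the $s_{ij}$ with $i\le m<j$. Then
\begin{equation}\label{absorb}
(ZL_f)_\sigma=(Z_{\dot\sigma}L_f)_\sigma
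\end{equation}
for every series $Z\in1+V\ho K_-$, and there is a homomorphism
\[
\Delta_R:Y(\sigma)\to Y(\dot\sigma)\otimes U(fAf),\qquad T_\sigma\mapsto(TL_f)_\sigma .
\]

{\rm(2)} Suppose that $s_{n1}>0$, and define $f$ and $\dot\sigma$ in the transposed way. Then $(L_fZ)_\sigma=(L_fZ_{\dot\sigma})_\sigma$, and there is a homomorphism $\Delta_L:Y(\sigma)\to U(fAf)\otimes Y(\dot\sigma)$ with $T_\sigma\mapsto(L_fT)_\sigma$.
\end{theorem}

\begin{proof}
By duality it suffices to prove (1). Write $Z=N_-Z_{\dot\sigma}N_+$. Since $\dot s_{ij}=0$ for $m<i<j$, the corresponding entries of $N_+$ lie in $R\cap K_-=0$. Thus $f(N_+-1)=0$, and
\[
N:=L_f^{-1}N_+L_f=1+(N_+-1)L_f .
\]
For $i\le m$, the number $\dot s_{ij}+1=s_{ij}$ is the same for all $j>m$. So $N-1$ has entries in the space $\n_+$ attached to $\sigma$. Now $(ZL_f)N^{-1}=N_-(Z_{\dot\sigma}L_f)$, and Lemma~\ref{transport} with $v=1$ gives \eqref{absorb}.

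Next let $J=(1-f)A$, a Lie subalgebra of $A$ normalized by $fAf$. Put
\[
V=Y\otimes U(fAf),\qquad \cB=Y\otimes\bigl(U(A)/JU(A)\bigr),
\]
and let $v\in\cB$ be the class of $1$. Then $V$ acts on $\cB$ by left multiplication, and $Y$ acts on the right through $(\id\otimes\ev)\Delta$. The map $V\to Vv$ is injective by the PBW theorem for $U(A)$. The coefficients of $\sX(1-f)$ lie in $J$, so
\[
v\cdot T=T\,(vL)=(TL_f)\,\Theta_+,\qquad \Theta_+=v+u^{-1}v\,(1-f)\sX f .
\]
Here $\Theta_+\in v+\cB\otimes\n_+$, because $s_{ij}\ge1$ for $i\le m<j$. Lemma~\ref{transport} gives $v\cdot T_\sigma=(TL_f)_\sigma v$. Therefore $v\cdot Y(\sigma)\subseteq Vv$, and the rule $v\cdot y=\Delta_R(y)v$ defines a homomorphism $Y(\sigma)\to V$. Its image lies in $Y(\dot\sigma)\otimes U(fAf)$ by \eqref{absorb}.
\end{proof}

\section{Finite $W$-superalgebras and pyramids}

\subsection{Definitions}
Fix a shift matrix $\sigma$ and an integer $\ell>s_{1n}+s_{n1}$. Put
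\[
\lambda_i=s_{ni},\qquad \mu_i=\ell-s_{in},\qquad p_i=\mu_i-\lambda_i .
\]
Then $s_{ij}=\mu_j-\mu_i$ for $i\le j$, and $s_{ij}=\lambda_j-\lambda_i$ for $i\ge j$. The \emph{pyramid} $\pi$ has rows $1,\dots,n$ from top to bottom, and row $i$ has a box in each of the columns $\lambda_i+1,\dots,\mu_i$. The right and left neighbors of a box $b$, when they exist, are $b^+$ and $b^-$. Let $f_k$ be the sum of the $\eps_i$ over the rows meeting column $k$.

Let $\cA=\bigoplus\cA_{ab}$ be the superalgebra of matrices $(y_{ab})$, indexed by boxes, with $y_{ab}\in A_{\row(a),\row(b)}$. It is Frobenius for $\Tr y=\sum_a\tr y_{aa}$, and its Nakayama automorphism is $\psi$ applied to the entries. Let $\g$ be $\cA$ regarded as a Lie superalgebra, and put
\[
\g(j)=\bigoplus_{\col(a)-\col(b)=j}\cA_{ab},\qquad
\p=\bigoplus_{j\ge0}\g(j),\qquad \m=\bigoplus_{j<0}\g(j).
\]
Thus $\p^-=\g(0)\oplus\m$ consists of the block upper triangular matrices, and $\g(0)=\bigoplus_kf_kAf_k$. Let $e\in\g(1)$ have the entry $\eps_{\row(b)}$ in each position $(b^+,b)$ and zeros elsewhere. Put $\chi(y)=-\Tr(ey)$. This form is supported on $\g(-1)$, so it restricts to a character of $\m$.

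Let $I_\chi$ be the left ideal of $U(\g)$ generated by the elements $x-\chi(x)$ with $x\in\m$. The PBW theorem identifies $Q=U(\g)/I_\chi$ with $U(\p)$, and we write $\pr:U(\g)\to U(\p)$ for the projection. Let $\bM$ be the unipotent supergroup whose points over a supercommutative superalgebra $\Lambda$ are $1+(\Lambda\otimes\m)_{\bar0}$. It preserves $\chi|_\m$, so it acts on $Q$ through $\Ad$.

\begin{definition}
The \emph{finite $W$-superalgebra} is $\W_\pi=Q^{\bM}\subseteq U(\p)$.
\end{definition}

If $y\in\W_\pi$, then $y$ is $\ad\m$-invariant in $Q$, so $I_\chi y\subseteq I_\chi$. It follows that $\W_\pi$ is a subalgebra of $U(\p)$. If $\kk\supseteq\mathbb Q$, then $\bM=\exp\m$, and $\W_\pi$ is the usual algebra of $\m$-invariants. In positive characteristic we are following \cite{GT1} in taking invariants of the group.

In Example~\ref{ex}(A) we have $\g=\gl_{M|N}$ and $\chi=\str(e\,\cdot\,)$. In Example~\ref{ex}(Q) we have $\g=\q_N$, and $\chi$ is an even nilpotent functional. In both cases the Jordan type is $(p_1,\dots,p_n)$, and over $\C$ every even nilpotent orbit arises. After doubling, our grading is an even good grading for $\chi$; see \cite{Ho} and \cite[\S2]{Zh}. So $\W_\pi$ is the finite $W$-superalgebra of \cite{Pe1,Pe2} and of \cite{Zh}, respectively.

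\subsection{Two injectivity statements}
The \emph{Kazhdan filtration} $\cF_d$ on $U(\g)$, $Q$ and $\W_\pi$ gives $\g(j)$ the degree $j+1$. Regard $y\in\g$ as the function $Z\mapsto\Tr(Zy)$ on $\cA$. Then $\gr Q=S(\p)$ is the algebra of polynomial functions on $-e+\p^-$. Give degree $j$ to the coordinates on $\bM$ dual to $\g(-j)$. Then the coaction $Q\to\kk[\bM]\otimes Q$ is filtered. Since $\Tr(Zgyg^{-1})=\Tr(\bar g^{-1}Zgy)$, the elements of $\gr\W_\pi$ are invariant under
\begin{equation}\label{gauge}
Z\longmapsto\bar g^{-1}Zg\qquad(g\in\bM).
\end{equation}

Let $a$ be a box in row $i$ and $b$ a box in row $j$. Call $(a,b)$ \emph{distinguished} if either $i\le j$ and $b$ is last in its row, or $i>j$ and $a$ is first in its row. For fixed $i$ and $j$, the difference $m=\col(b)-\col(a)$ then takes each value in the range
\begin{equation}\label{range}
s_{ij}\le m<\mu_j-\lambda_i=s_{ij}+p_{\min(i,j)}
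\end{equation}
exactly once. Let $S\subseteq\p^-$ be the sum of the $\cA_{ab}$ over the distinguished pairs. The following is a form of the slice argument of \cite{GG}.

\begin{lemma}\label{slice}
Restriction of functions to $-e+S$ is injective on $\gr\W_\pi$.
\end{lemma}

\begin{proof}
For $x\in\cA_{ab}\subseteq\m$, the product $ex$ is $x$ moved to position $(a^+,b)$, and $\bar xe$ is $\bar x$ moved to position $(a,b^-)$. Each is zero if the neighbor does not exist. Work modulo the elements $\bar xe-ex$. An entry of $\p^-$ in position $(a,b)$, with $b$ not last in its row, can be moved to $(a^+,b^+)$, or removed if $a$ is last. If $a$ is not first in its row, the entry can be moved to $(a^-,b^-)$, or removed if $b$ is first. Use the first move when $\row(a)\le\row(b)$ and the second otherwise. This shows that
\[
\g(-j)=(S\cap\g(-j))+\{\bar xe-ex\mid x\in\g(-j-1)\}\qquad(j\ge0).
\]
For $g=1+x$ with $x$ of degree $-j-1$, the transformation \eqref{gauge} changes $Z\in-e+\p^-$ by $\bar xe-ex$ and by terms of degree less than $-j$. By induction on $j$, every $\Lambda$-point of $-e+\p^-$ can be moved into $-e+S$.
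\end{proof}

The next lemma is the injectivity of the Miura map. For $\q_N$ over $\C$, see \cite{PS1}.

\begin{lemma}\label{miura}
The homomorphism $U(\p)\to U(\g(0))$ that kills $\g(j)$ for all $j>0$ is injective on $\W_\pi$.
\end{lemma}

\begin{proof}
Suppose that $w\ne0$ lies in the kernel and in $\W_\pi$. Let $\varphi\neq 0$ be its symbol for the ordinary PBW filtration of $Q$. Then $\varphi\in S(\g/\m)$ is a function on $\p^-$. It is invariant under \eqref{gauge} and vanishes on $\g(0)$.

Let $Z$ be a $\Lambda$-point of $\p^-$, and let $1_k$ be the identity matrix of column $k$. Consider $Z_t=Z+\sum_kt^k1_k$ over $\Lambda((t^{-1}))$, and let $s$ be its block diagonal part. On $1_k\cA1_h$ with $k<h$, the operator $x\mapsto sx-\bar xs$ equals $-t^h(\psi^{-1}+O(t^{-1}))$, so it is invertible. By induction on $h-k$, the point $Z_t$ can be moved to $s$ by \eqref{gauge}. Hence the polynomial $\varphi(Z_t)\in\Lambda[t]$ is zero. Setting $t=0$ gives $\varphi(Z)=0$, a contradiction.
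\end{proof}

\section{Invariants}

In this section $\sX=\sum y\otimes y^\vee$ is formed with $\cA$ in place of $A$. Write $\sX=\sX_\p+\sX_\m$ according to whether $y\in\p$ or $y\in\m$. Then $\sX_\p\in\p\otimes\p^-$ and $(\chi\otimes\id)\sX_\m=-e$. Put
\[
\theta=\sum_{y\in\m}(-1)^{|y|}y^\vee y\in\g(0),
\]
the sum being over a homogeneous basis. For boxes with $\col(a)\le\col(b)$ let
\[
\wt\sX_{ab}=u^{\col(a)-1}(\sX_\p-\theta)_{ab}\,u^{-\col(b)} .
\]
Following \cite[\S9]{BK2}, we define
\begin{equation}\label{Wdef}
W=1+\sum_{r\ge1}\sum\wt\sX_{a_1b_1}\cdots\wt\sX_{a_rb_r}\ \in\ 1+U(\p)\ho K_- ,
\end{equation}
where the inner sum is over boxes with $\col(a_t)\le\col(b_t)<\col(a_{t+1})$ and $\row(b_t)=\row(a_{t+1})$. A coefficient of $W$ or $W_\sigma$ of canonical degree $d$ lies in $\cF_dU(\p)$.

We first express $W$ as a quasideterminant. Put
\[
\sZ=u+\sX_\p-\theta,\qquad \sL=\sZ-e .
\]
Let $\iota$ and $\jmath$ be the $\pi\times n$ matrices whose $i$th column has a single nonzero entry $\eps_i$, at the first and at the last box of row $i$, respectively. With $t$ denoting the transpose, we have $ee^t=1-\iota\iota^t$, $e^te=1-\jmath\jmath^t$, $e\jmath=0$ and $\iota^te=0$. The matrices $e^t\sZ$ and $\sZ e^t$ are strictly block upper triangular, so
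\[
\Xi=(1-e^t\sZ)^{-1}\jmath,\qquad \Xi^*=\iota^t(1-\sZ e^t)^{-1},\qquad \sT=\iota^t\sZ\,\Xi=\Xi^*\sZ\jmath
\]
are polynomial in $u$. From $\Xi=\jmath+e^t\sZ\Xi$ and $\Xi^*=\iota^t+\Xi^*\sZ e^t$ we get
\begin{equation}\label{schur}
\sL\,\Xi=\iota\sT,\qquad \Xi^*\sL=\sT\jmath^t,\qquad \jmath^t\Xi=1=\Xi^*\iota .
\end{equation}
The entry $\sT_{ij}$ is the sum of the products $\sZ_{a_1b_1}\cdots\sZ_{a_rb_r}$ with $a_1$ first in row $i$, $b_r$ last in row $j$, and $a_{t+1}=b_t^+$. Since $u^{\col(a)-1}\sZ_{ab}u^{-\col(b)}=\delta_{ab}\eps_{\row(a)}+\wt\sX_{ab}$, expanding these products gives
\begin{equation}\label{WT}
W=u^\lambda\,\sT\,u^{-\mu},\qquad u^\lambda:=\sum_iu^{\lambda_i}\eps_i,\quad u^\mu:=\sum_iu^{\mu_i}\eps_i .
\end{equation}

\begin{proposition}\label{inv}
All coefficients of $W_\sigma$ lie in $\W_\pi$.
\end{proposition}

\begin{proof}
Let $\cB=\kk[\bM]\otimes U(\p)$, viewed as polynomial maps $\varphi:\bM\to U(\p)$. Let $v$ be the constant map $1$. The algebra $U(\p)$ acts on $\cB$ by right multiplication. The tensor algebra $\mathcal T$ of $\p$ acts on the left by
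\[
(y\star\varphi)(g)=\pr(gyg^{-1})\,\varphi(g)+\frac{d}{dt}\Big|_{t=0}\varphi\bigl((1+t\,(gyg^{-1})_\m)\,g\bigr),\qquad y\in\p,
\]
where the subscript $\m$ denotes the projection along $\p$. The two actions commute. On $Q$, left multiplication by $x\in\m$ equals $\chi(x)+\ad x$. Induction on the degree therefore shows that, for $w\in\mathcal T$, the map $w\star v$ is $g\mapsto g\cdot\pr(w)$. So $\pr(w)\in\W_\pi$ if $w\star v=v\pr(w)$. The formulas defining $\sL,\Xi,\Xi^*,\sT,W$ make sense over $\mathcal T$, as do \eqref{schur} and \eqref{WT}. We use these lifts whenever the matrices act on the left.

Let $\gamma\in\cB\otimes\cA$ be the inclusion $g\mapsto g$. We claim that
\begin{equation}\label{lax}
\sL\star\gamma^{-1}=\bar\gamma^{-1}\sL .
\end{equation}
The bases $\{g^{-1}yg\}$ and $\{\bar g^{-1}y^\vee g\}$ are dual to each other, so $(\Ad g\otimes\id)\sX=\bar g^{-1}\sX g$. Also $u=\bar g^{-1}ug$, and $(\pr\Ad g\otimes\id)\sX_\m=-e$. Hence
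\[
u+(\pr\Ad g\otimes\id)\sX_\p-e=\bar g^{-1}(\sL+\theta)g .
\]
It follows that
\[
(\sL\star\gamma^{-1})(g)=\bar g^{-1}(\sL+\theta)-\theta g^{-1}-\sum_{y\in\p}(-1)^{|y|}y^\vee g^{-1}(gyg^{-1})_\m .
\]
If the last sum is taken over a basis of all of $\g$, the change of dual bases above turns it into $\bar g^{-1}\theta$. The terms with $y\in\m$ contribute $\theta g^{-1}$. So the sum over $\p$ is $\bar g^{-1}\theta-\theta g^{-1}$, which proves \eqref{lax}.

Apply $\Xi^*$ to \eqref{lax} on the left and $\Xi$ on the right. By \eqref{schur},
\[
\sT\star\Theta_+=\Theta_-\sT,\qquad \Theta_+=\jmath^t\gamma^{-1}\Xi,\quad \Theta_-=\Xi^*\star\bar\gamma^{-1}\iota .
\]
The matrix $\gamma^{-1}-v$ is strictly block upper triangular. Moreover $\Xi_{bj}=0$ for $\col(b)>\mu_j$, and $\Xi^*_{ia}=0$ for $\col(a)\le\lambda_i$. Thus $(\Theta_+-v)_{ij}=0$ unless $\mu_i<\mu_j$, which forces $i<j$. Similarly $(\Theta_--v)_{ij}=0$ unless $\lambda_i<\lambda_j$, which forces $i>j$. All entries are polynomial in $u$, so
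\[
u^\mu\Theta_+u^{-\mu}\in v+\cB\otimes\n_+,\qquad u^\lambda\Theta_-u^{-\lambda}\in v+\cB\otimes\n_- .
\]
By \eqref{WT} and Lemma~\ref{transport}, $W_\sigma\star v=vW_\sigma$.
\end{proof}

Let $\bB^\sigma_\ell$ consist of those $bu^m\in\bB^\sigma$, with $b\in A_{ji}$, for which $m$ satisfies \eqref{range}.

\begin{proposition}\label{pbwW}
The ordered supermonomials of canonical degree at most $d$ in the elements $W_\sigma^{(x)}$, $x\in\bB^\sigma_\ell$, form a basis of $\cF_d\W_\pi$.
\end{proposition}

\begin{proof}
Let $x=x_0u^m\in\bB_\ell^\sigma$ with $x_0\in A_{ji}$. By \eqref{lead} and \eqref{Wdef}, the linear part of the Kazhdan symbol of $W_\sigma^{(x)}$ is the function
\[
Z\longmapsto\sum\tr\bigl(Z_{ab}\,\psi^{\col(b)}(x_0)\bigr),
\]
summed over the boxes $a$ in row $i$ and $b$ in row $j$ with $\col(b)-\col(a)=m$. Exactly one of these pairs is distinguished. So the linear parts restrict to a system of coordinates on $-e+S$. The symbols are homogeneous and all coordinates have positive degree. Hence the restricted symbols also freely generate the supercommutative algebra of functions on $-e+S$. By Lemma~\ref{slice}, the symbols freely generate $\gr\W_\pi$.
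\end{proof}

\begin{example}
Take $\q_3$, with box $1$ in the top row and boxes $2,3$ in the bottom row, where box $2$ lies below box $1$. In type Q we have $\theta=0$, and $W_\sigma u^\mu$ is the matrix
\[
\begin{pmatrix}
u+\sX_{11}&\sX_{13}+\sX_{12}\sX_{33}-\sX_{11}\psi(\sX_{12})\\
\sX_{21}&\sX_{23}+(u+\sX_{22})(u+\sX_{33})-\sX_{21}\psi(\sX_{12})
\end{pmatrix},
\]
where $\psi$ acts on the matrix factor. Its coefficients give five even and five odd generators of $\W_\pi$.
\end{example}

\section{Canonical filtration}

The canonical and loop degrees of the $T^{(x)}$ define two filtrations of $Y$, and these induce filtrations of $Y(\sigma)$. We write $\cF_d$ for the canonical filtration and $\gr^L$ for the graded algebra of the loop filtration.

For $y\in\g(0)$, the scalar $\Tr(\theta y)$ is the supertrace of right multiplication by $y$ on $\m$. So it is a character of $\g(0)$. Let $\sX_k$ and $\theta_k$ be the $k$th diagonal blocks of $\sX_\p$ and $\theta$. It follows that $U(\g(0))=\bigotimes_kU(f_kAf_k)$ has an automorphism sending $\psi^{-k}(\sX_k-\theta_k)$ to $\sX_k$ for every $k$. Let $\xi$ be the map of Lemma~\ref{miura} followed by this automorphism. Then $\xi$ is injective on $\W_\pi$, and \eqref{Wdef} gives
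\begin{equation}\label{xiW}
\xi(W)=L_{f_1}\cdots L_{f_\ell},
\end{equation}
where the $k$th factor has its coefficients in the $k$th tensor factor.

\begin{proposition}\label{hom}
There is a homomorphism $\phi_\ell:Y(\sigma)\to\W_\pi$ with $\phi_\ell(T_\sigma)=W_\sigma$. Its kernel is contained in the kernel of $\ev_{p_1}$.
\end{proposition}

\begin{proof}
We first construct a homomorphism $\Phi_\pi:Y(\sigma)\to U(\g(0))$ sending $T_\sigma$ to $(L_{f_1}\cdots L_{f_\ell})_\sigma$, by induction on $\ell$. If $\sigma=0$, take $\ev_\ell$. If $s_{1n}>0$, then in Theorem~\ref{baby}(1) we have $f=f_\ell$, and $\dot\sigma$ belongs to the pyramid $\dot\pi$ obtained by deleting the last column. The map $(\Phi_{\dot\pi}\otimes\id)\Delta_R$ then has the required effect, by \eqref{absorb}. If $s_{n1}>0$, delete the first column and use $\Delta_L$.

By \eqref{xiW} and Proposition~\ref{inv}, the image of $\Phi_\pi$ lies in $\xi(\W_\pi)$. Put $\phi_\ell=\xi^{-1}\Phi_\pi$. Finally, apply the augmentation to each tensor factor whose column misses the top row. This replaces the corresponding $L_{f_k}$ by $1$, and so turns $\Phi_\pi$ into the restriction of $\ev_{p_1}$.
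\end{proof}

\begin{theorem}\label{pbw}
{\rm(1)} The ordered supermonomials of canonical degree at most $d$ in the elements $T_\sigma^{(x)}$, $x\in\bB^\sigma$, form a basis of $\cF_dY(\sigma)$.

{\rm(2)} There is an isomorphism $U(R^\sigma)\cong\gr^LY(\sigma)$ sending $x\in\bB^\sigma$ to the symbol of $T_\sigma^{(x)}$.
\end{theorem}

\begin{proof}
First let $\sigma=0$. By \eqref{RTT3}, the canonical graded algebra $\gr Y$ is supercommutative, so the supermonomials in (1) span $\cF_dY$. If $\ell\ge d$, then $\ev_\ell=\xi\phi_\ell$ maps them to linearly independent elements, by Proposition~\ref{pbwW}. This proves (1), and shows that
\begin{equation}\label{asym}
\ev_\ell\text{ is injective on }\cF_dY\text{ for }\ell\ge d .
\end{equation}
Relation \eqref{RTT3} also gives a surjection $U(R)\to\gr^LY$. So the ordered supermonomials of loop degree at most $m$ span the $m$th loop filtered piece. They are linearly independent, which proves (2).

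Now let $\sigma$ be arbitrary. Let $y$ be a product of generators $T_\sigma^{(x)}$ of total canonical degree $d$, and choose $\ell$ with $p_1\ge d$. Then $\phi_\ell(y)\in\cF_d\W_\pi$. By Proposition~\ref{pbwW}, we have $\phi_\ell(y)=\phi_\ell(y_1)$ for some linear combination $y_1$ of ordered supermonomials of degree at most $d$. Proposition~\ref{hom} and \eqref{asym} give $y=y_1$. Thus the ordered supermonomials span $Y(\sigma)$.

By \eqref{lead}, their loop symbols are the PBW basis of $U(R^\sigma)\subseteq U(R)$. Also by \eqref{lead}, the canonical symbols of the $T_\sigma^{(x)}$ are part of a free generating set of the supercommutative algebra $\gr Y$. Both assertions follow.
\end{proof}

\section{Parabolic presentations}

Write $T_\sigma=F_\sigma DE_\sigma$, and put
\[
D_i=D_{ii},\qquad E_i=(E_\sigma)_{i,i+1},\qquad F_i=(F_\sigma)_{i+1,i}.
\]
The coefficients of these series lie in $Y(\sigma)$. The series $E_i$ and $F_i$ are the components in $K^\sigma$ of the corresponding entries of the Gauss factors of $T$. An argument $x$ is \emph{admissible} for $D_i$, $E_i$ or $F_i$ if it lies in $R_{ii}$, $R^\sigma_{i+1,i}$ or $R^\sigma_{i,i+1}$, respectively. It is \emph{lowest} for $E_i$ if it lies in $u^{s_{i,i+1}}A_{i+1,i}$, and lowest for $F_i$ if it lies in $u^{s_{i+1,i}}A_{i,i+1}$. The inverse $D_i^{-1}$ is taken in the corner $\eps_i(Y\ho K)\eps_i$.

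\begin{theorem}\label{pres}
The following relations hold in $Y(\sigma)$, for admissible $x,y$, for lowest $a,b,c,d$, and for $h\in R_{i+1,i+1}$:
\begin{align}
[D_i^{(x)},D_j]&=\delta_{ij}\bigl(D_i(xD_i)_+-(D_ix)_+D_i\bigr),\label{r1}\\
[D_j,E_i^{(x)}]&=-\delta_{ji}D_i(E_ix)_-+\delta_{j,i+1}D_{i+1}(xE_i)_-,\label{r2}\\
[D_j,F_i^{(x)}]&=\delta_{ji}(xF_i)_-D_i-\delta_{j,i+1}(F_ix)_-D_{i+1},\label{r3}\\
[E_i^{(x)},F_j^{(y)}]&=\delta_{ij}\,\tau(D_{i+1}\,x\,D_i^{-1}y),\label{r4}\\
[E_i^{(a)},E_i]&=-E_iaE_i,\qquad [F_i^{(a)},F_i]=F_iaF_i,\label{r5}
\end{align}
\begin{equation}\label{r6}
\begin{aligned}
{[E_i^{(hx)},E_{i+1}^{(y)}]}-[E_i^{(x)},E_{i+1}^{(yh)}]&=-\tau\bigl(h\,(xE_i)_-(E_{i+1}y)_-\bigr),\\
[F_i^{(xh)},F_{i+1}^{(y)}]-[F_i^{(x)},F_{i+1}^{(hy)}]&=\tau\bigl((yF_{i+1})_-(F_ix)_-\,h\bigr),
\end{aligned}
\end{equation}
and, for $G=E$ and for $G=F$,
\begin{gather}
[G_i^{(x)},G_j^{(y)}]=0\qquad(|i-j|>1),\label{r7}\\
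\bigl[G_i^{(a)},[G_i^{(b)},G_{i\pm1}^{(c)}]\bigr]=0,\qquad
\bigl[[G_{i-1}^{(a)},G_i^{(b)}],[G_i^{(c)},G_{i+1}^{(d)}]\bigr]=0.\label{r8}
\end{gather}
If every $\eps_i$ is full, then $Y(\sigma)$ is generated by the elements $D_i^{(x)}$, $E_i^{(x)}$, $F_i^{(x)}$, which depend linearly on the admissible argument $x$, and \eqref{r1}--\eqref{r8} are defining relations.
\end{theorem}

The idempotents need not be primitive, so this includes presentations of parabolic shape as well as of Drinfeld type. Step~1 below is the method of \cite{BK1}; compare \cite{CW} for the unshifted queer Yangian. Step~4 derives higher relations from the lowest ones, in the spirit of \cite{Le}.

\begin{proof}
In Steps 1--3, duality allows us to treat only one of each pair of relations for $E$ and $F$.

\emph{Step 1: all relations except \eqref{r5} and \eqref{r8}.}
For admissible $x$, the quantities $E_i^{(x)}$, $(E_ix)_-$ and $(xE_i)_-$ do not change when $E_i$ is replaced by its unshifted version. The same holds for $F_i$. So we may assume that $\sigma=0$.

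Write a tilde for an inverse. From \eqref{RTT} we get $\wt T''(1+\rr)T'=T'(1+\rr)\wt T''$, that is,
\begin{equation}\label{star}
[T_{ij}',\wt T_{hk}'']=\delta_{ik}\sum_g\wt T_{hg}''\,\rr_{ig}\,T_{gj}'-\delta_{jh}\sum_gT_{ig}'\,\rr_{gj}\,\wt T_{gk}'' .
\end{equation}
In particular, the entries of $D,E,F$ with indices at most $i$ supercommute with those with indices greater than $i$. This gives \eqref{r7}, and all vanishing cases of \eqref{r1}--\eqref{r4} except \eqref{r4} with $|i-j|=1$.

If $f$ is a sum of some of the $\eps_i$, then $f'f''$ commutes with $\rr$. Hence $fTf$ and $(f\wt Tf)^{-1}$ satisfy \eqref{RTT} for $fAf$. Applying this twice, we see that $(fFf)(fDf)(fEf)$ satisfies \eqref{RTT} for $f=\eps_i+\dots+\eps_j$. This proves \eqref{r1}, and reduces the remaining relations to $n=2$ and $n=3$.

Let $n=2$, and write $E=E_1$, $F=F_1$. Then
\[
T=\begin{pmatrix}D_1&D_1E\\ FD_1&D_2+FD_1E\end{pmatrix},\qquad
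\wt T=\begin{pmatrix}\wt D_1+E\wt D_2F&-E\wt D_2\\ -\wt D_2F&\wt D_2\end{pmatrix}.
\]
Put $\alpha_g=\rr_{1g}E''-E'\rr_{2g}$ and $\beta=F''\rr_{11}-\rr_{12}F'$. The cases $(ij,hk)=(11,12)$, $(12,22)$, $(11,21)$ of \eqref{star} give
\begin{equation}\label{three}
[D_1',E'']=-D_1'\alpha_1,\qquad [E',\wt D_2'']=\alpha_2\wt D_2'',\qquad [D_1',F'']=\beta D_1' .
\end{equation}
Contracting the first with $y\in R_{11}$ gives $[D_1^{(y)},E]=-((yD_1)_+E)_-$. Hence $[D_1^{(y)},E^{(x)}]=-\tau(yD_1(Ex)_-)$. Contracting the second with $x\in R_{21}$ gives $[E^{(x)},\wt D_2]=(xE)_-\wt D_2$. These are the two cases of \eqref{r2}.

The case $(12,21)$ of \eqref{star} reads
\begin{multline*}
\wt D_2''F''D_1'E'-D_1'E'\wt D_2''F''\\
=\wt D_2''\rr_{12}D_2'-D_1'\rr_{12}\wt D_1''-\wt D_2''\beta D_1'E'-D_1'\alpha_2\wt D_2''F''.
\end{multline*}
Use \eqref{three} to move $D_1'$ and $\wt D_2''$ to the left in the left side. The terms containing $\beta$ and $\alpha_2$ cancel, leaving
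\[
[E',F'']=D_2''\rr_{12}\wt D_1''-\wt D_1'\rr_{12}D_2' .
\]
After contraction with $x\in R_{21}$, the first term is $D_2x\wt D_1$ and the second is a polynomial. Pairing with $y$ gives \eqref{r4} for $i=j$.

We record one more identity. The case $(12,12)$ says that $D_1'E'$ commutes with $E''\wt D_2''$. By \eqref{three} this means
\begin{equation}\label{EE}
E'E''=(E''+\alpha_1)(E'-\alpha_2).
\end{equation}
By \eqref{contr}, the $\alpha_g$ involve only negative powers of $u'$ and $u''$. Counting powers in \eqref{EE}, we see that $[E^{(x)},E^{(y)}]$ is a linear combination of products of two coefficients of $E$, each of loop degree less than $\deg x+\deg y$.

Now let $n=3$. We have
\[
\wt T_{32}=-\wt D_3F_2,\qquad \wt T_{23}=-E_2\wt D_3,\qquad \wt T_{13}=(E_1E_2-E_{13})\wt D_3 .
\]
The case $(12,32)$ of \eqref{star} gives $[E_1',F_2'']=0$. The case $(12,23)$ gives
\[
[E_1',E_2'']=\rr_{12}(E_1E_2-E_{13})''-E_1'\rr_{22}E_2''+E_{13}'\rr_{32}.
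\]
Contracting and pairing, we obtain
\[
[E_1^{(x)},E_2^{(y)}]=\tau\bigl((xE_1)_-E_2y\bigr)-E_{13}^{(yx)} .
\]
Since $\tau((hxE_1)_-E_2y)=\tau(h(xE_1)_-(E_2y)_+)$, relation \eqref{r6} follows.

\emph{Step 2: relation \eqref{r5}.}
As in Step~1 we may assume that $n=2$. We may also take $s_{21}=0$, and we use induction on $s=s_{12}$. Let $s=0$. For $a\in A_{21}$ we have $E_1^{(a)}=T^{(a)}$, and \eqref{RTT2} gives $[T^{(a)},T]=Ta-aT$. Hence $[E_1^{(a)},D_1]=D_1E_1a$ and $[E_1^{(a)},D_1E_1]=0$, which imply \eqref{r5}.

Let $E$ be the unshifted series, and let $P_s$ be the span of the products $E^{(x)}E^{(y)}$ with $x,y\in u^sR_{21}$. Order the basis $\{u^mb\}$ of $R_{21}$ lexicographically. By \eqref{EE} and Theorem~\ref{pbw}(2), the ordered supermonomials of length two form a basis of $P_0$. An element of $P_s$ lies in $Y(\sigma)$, so its loop symbol lies in $U(R^\sigma)$. By induction on the loop degree, its expansion involves only arguments in $u^sR_{21}$. Thus the ordered supermonomials with such arguments form a basis of $P_s$.

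Let $s>0$. For $x\in u^sR_{21}$, Theorem~\ref{baby} gives
\[
\Delta_R(E^{(x)})=E^{(x)}+\tau(Eu^{-1}\eps_2\sX\eps_2\,x),
\]
where $\sX\in U(A)\otimes A$ is as in \S2. So $\Delta_R$ maps $P_s$ into $Y\otimes U_{\le2}(A_{22})$. Pass to the symbol in $Y\otimes S^2(A_{22})$, and apply the homomorphism $S(A_{22})\to\kk$ extending $\tr$, which sends $\eps_2\sX\eps_2$ to $\eps_2$. We obtain a linear map
\[
P_s\to P_{s-1},\qquad E^{(x)}E^{(y)}\mapsto E^{(u^{-1}x)}E^{(u^{-1}y)} .
\]
It takes a basis to a basis, so it is injective. It sends $[E_1^{(a)},E_1^{(y)}]+\tau(E_1aE_1y)$ to the same expression for the shift $s-1$ and the arguments $u^{-1}a$, $u^{-1}y$. The latter is zero by induction, which proves \eqref{r5}.

\emph{Step 3: relations \eqref{r8}.}
Grade $Y$ by giving $T^{(x)}$, for $x\in R_{ji}$, the weight $s_{1j}-s_{1i}$. Then $T_\sigma^{(x)}$ has the same weight. For $x\in\bB^\sigma$ this weight is at most $\deg x$. By Theorem~\ref{pbw}, a nonzero element of $Y(\sigma)$ of weight $w$ has loop degree at least $w$.

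For lowest $a$, the weight and the loop degree of $E_i^{(a)}$ are equal. So each expression in \eqref{r8} with $G=E$ has some weight $w$ and loop degree at most $w$. Its symbol of degree $w$ is the corresponding bracket in $R$, which is zero. Hence the expression vanishes.

\emph{Step 4: the relations suffice.}
Let $\widehat Y$ be the superalgebra defined by \eqref{r1}--\eqref{r8}, filtered by loop degree. Let $d(x)$, $e_i(x)$, $f_i(x)$ be the symbols of its generators, where $d$ is defined on $H=\bigoplus R_{ii}$. Let $\mathfrak L\subseteq\gr^L\widehat Y$ be the Lie superalgebra that they generate. The map $\widehat Y\to Y(\sigma)$ induces a homomorphism $\mathfrak L\to R^\sigma$. We shall show that it is bijective. Then we have maps
\[
U(R^\sigma)\twoheadrightarrow\gr^L\widehat Y\to\gr^LY(\sigma)=U(R^\sigma)
\]
whose composite is the identity, and the theorem follows.

On the right sides of the relations, products of two or more generators have smaller loop degree than the left sides. So \eqref{r1}--\eqref{r4} give, for $h,k\in H$,
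\begin{gather*}
[d(h),d(k)]=d([h,k]),\qquad [e_i(x),f_j(y)]=\delta_{ij}d([x,y]),\\
[d(h),e_i(x)]=e_i([h,x]),\qquad [d(h),f_i(x)]=f_i([h,x]).
\end{gather*}
The relations \eqref{r5}--\eqref{r8} hold for the symbols with all right sides equal to zero. Hence $\mathfrak L=\mathfrak L_e+d(H)+\mathfrak L_f$, where $\mathfrak L_e$ is generated by the $e_i(x)$ and $\mathfrak L_f$ by the $f_i(x)$. By symmetry it is enough to show that $\mathfrak L_e$ maps bijectively to $\bigoplus_{i<j}R^\sigma_{ji}$.

Since $\eps_k$ is full, multiplication $R_{jk}\otimes_{R_{kk}}R_{ki}\to R_{ji}$ is bijective. The same then holds for $R^\sigma$ when $i<k<j$. By \eqref{r6} and \eqref{r7}, the formula
\[
e_{ij}(x_{j-1}\cdots x_i)=\bigl[e_{j-1}(x_{j-1}),\dots[e_{i+1}(x_{i+1}),e_i(x_i)]\dots\bigr]
\]
therefore defines a linear map $e_{ij}$ on $R^\sigma_{ji}$. It satisfies $[d(h),e_{ij}(z)]=e_{ij}([h,z])$, and $e_{ij}(z)$ maps to $z$. It remains to prove that the span of all $e_{ij}(z)$ is stable under each $\ad e_k(x)$. For $k<i$ or $k\ge j$, this follows from \eqref{r7} and the Jacobi identity. For $i\le k<j$ we claim that
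\begin{equation}\label{claim}
[e_k(x),e_{ij}(z)]=0 .
\end{equation}

If $j=i+1$, this holds for lowest $x$ and all $z$ by \eqref{r5}. Applying $\ad d(u\eps_i)$ to a case of \eqref{claim} gives $[e_i(xu),e_i(z)]=-[e_i(x),e_i(zu)]$. So the claim follows by induction on $\deg x$.

Let $j\ge i+2$. We can multiply $x$ and $z$ by $u$ independently of each other. If $k+1<j$, use $\ad d(u\eps_{k+1})$ and $\ad d(u\eps_j)$. If $k+1=j$, use $\ad d(u\eps_k)$ and $\ad d(u\eps_i)$. So we may assume that $x$ is lowest and that $z$ is a product of lowest elements. The $e_g$ with $|g-k|>1$ supercommute with $e_k$, so we may also assume that $k-1\le i$ and $j\le k+2$. If $j=i+2$, then \eqref{claim} is a cubic relation in \eqref{r8}. If $j=i+3$, then, omitting the arguments,
\[
\bigl[e_k,[e_{k+1},[e_k,e_{k-1}]]\bigr]=\bigl[[e_k,e_{k+1}],[e_k,e_{k-1}]\bigr]+\bigl[e_{k+1},[e_k,[e_k,e_{k-1}]]\bigr],
\]
and both terms vanish by \eqref{r8}.
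\end{proof}

For Example~\ref{ex}(A) over $\C$, the theorem shows that $Y(\sigma)$ is generated by the shifted Drinfeld generators. So it is the shifted super Yangian of \cite{Pe1,Pe2}.

\section{Main theorem}

Let $\pi$ be the pyramid of $(\sigma,\ell)$, and put
\[
I^\ell=\bigoplus_{i,j}u^{\mu_j-\lambda_i}R_{ji}\subseteq R^\sigma .
\]
This is the span of $\bB^\sigma\setminus\bB^\sigma_\ell$.

\begin{definition}
The \emph{truncated shifted Yangian} $Y^\ell(\sigma)$ is the quotient of $Y(\sigma)$ by the two-sided ideal generated by the $T_\sigma^{(x)}$ with $x\in I^\ell$. Equivalently, we require $u^{-\lambda}T_\sigma u^\mu$ to be a polynomial in $u$. It carries the quotient of the canonical filtration.
\end{definition}

\begin{theorem}\label{main}
Let $A$ be a Frobenius superalgebra over $\kk$ as in \S2, and let $\pi$ be any pyramid with $n$ rows.
\begin{enumerate}
\item There is a unique isomorphism of filtered superalgebras
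\[
Y^\ell(\sigma)\xrightarrow{\ \sim\ }\W_\pi,\qquad T_\sigma\longmapsto W_\sigma .
\]
\item If $\eps_1$ is full, then the defining ideal of $Y^\ell(\sigma)$ is generated by the elements $D_1^{(x)}$ with $x\in u^{p_1}R_{11}$.
\item If every $\eps_i$ is full, then $\W_\pi$ is presented by the generators and relations of Theorem~\ref{pres}, together with $D_1^{(x)}=0$ for $x\in u^{p_1}R_{11}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $W=N_-W_\sigma N_+$. By \eqref{WT},
\[
u^{-\lambda}W_\sigma u^\mu=(u^{-\lambda}N_-^{-1}u^\lambda)\;\sT\;(u^{-\mu}N_+^{-1}u^\mu).
\]
All three factors are polynomial in $u$. Hence $W_\sigma^{(x)}=0$ for $x\in I^\ell$, and the map $\phi_\ell$ of Proposition~\ref{hom} factors through $Y^\ell(\sigma)$. By Theorem~\ref{pbw}(1), the space $\cF_dY^\ell(\sigma)$ is spanned by the ordered supermonomials of degree at most $d$ in the $T_\sigma^{(x)}$ with $x\in\bB^\sigma_\ell$. By Proposition~\ref{pbwW}, these are mapped to a basis of $\cF_d\W_\pi$. So $\phi_\ell$ induces a bijection $\cF_dY^\ell(\sigma)\to\cF_d\W_\pi$ for each $d$.

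(2) Let $J$ be the ideal generated by the elements $D_1^{(x)}=T_\sigma^{(x)}$ with $x\in I^\ell_{11}=u^{p_1}R_{11}$. Then $\gr^LJ$ is an ideal of $U(R^\sigma)$ containing $I^\ell_{11}$. For $j\ne1$ it contains $[R^\sigma_{j1},I^\ell_{11}]=I^\ell_{j1}$. For $x\in I^\ell_{j1}$ and $y\in R^\sigma_{1i}$, we have $xy=[x,y]+yx$ and $yx\in I^\ell_{11}$. So $\gr^LJ$ contains $I^\ell_{j1}R^\sigma_{1i}$, which equals $I^\ell_{ji}$ because $\eps_1$ is full.

Thus $I^\ell\subseteq\gr^LJ$. By induction on the loop degree, $Y(\sigma)/J$ is spanned by the ordered supermonomials in the $T_\sigma^{(x)}$ with $x\in\bB^\sigma_\ell$. These map to a basis of $\W_\pi$, so $J=\ker\phi_\ell$.

(3) Combine (1), (2) and Theorem~\ref{pres}.
\end{proof}

We spell out the case of Example~\ref{ex}(Q). Let $c=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Each $A_{ij}$ has the basis $\eps_{ij},\,c\eps_{ij}$, where $\eps_{ij}$ is an even matrix unit. Write $D_i^{(r)}$ and $\widehat D_i^{(r)}$ for the coefficients of $D_i$ at $\eps_iu^{r-1}$ and $c\eps_iu^{r-1}$, and similarly for $E_i$ and $F_i$.

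\begin{corollary}\label{queer}
Let $\chi$ be an even nilpotent functional on $\q_N(\C)$ of Jordan type $p_1\le\dots\le p_n$. Choose a shift matrix with $s_{i,i+1}+s_{i+1,i}=p_{i+1}-p_i$ for all $i$. Let $Y(\sigma)$ be the subalgebra of $Y(\q_n)$ generated by
\[
D_i^{(r)},\widehat D_i^{(r)}\ (r>0),\qquad E_i^{(r)},\widehat E_i^{(r)}\ (r>s_{i,i+1}),\qquad F_i^{(r)},\widehat F_i^{(r)}\ (r>s_{i+1,i}).
\]
Then $Y(\sigma)$ has the defining relations \eqref{r1}--\eqref{r8}, and the finite $W$-superalgebra of $\chi$ is isomorphic to
\[
Y(\sigma)\big/\bigl(D_1^{(r)},\widehat D_1^{(r)}\ \big|\ r>p_1\bigr).
\]
\end{corollary}

\begin{proof}
Apply Theorems~\ref{pres} and \ref{main} to Example~\ref{ex}(Q) with $\ell=p_n$.
\end{proof}

For $\q_N$ and $\gl_{M|N}$ over $\C$, the next statement is known; see \cite{Zh,Pe2}.

\begin{corollary}
Suppose that every $\eps_i$ is full. If the pyramid $\vec\pi$ is obtained from $\pi$ by shifting rows horizontally, then $\W_{\vec\pi}\cong\W_\pi$.
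\end{corollary}

\begin{proof}
Put $\nu_i=\vec\lambda_i-\lambda_i$, so that $\vec s_{ij}=s_{ij}+\nu_j-\nu_i$. Conjugation by $\sum u^{\nu_i}\eps_i$ preserves $\tau$, and it preserves the decomposition $z=z_++z_-$ on each $K_{ii}$. The relations in Theorem~\ref{main}(3) use this decomposition only on the $K_{ii}$. So the assignments
\[
D_i\mapsto u^{-\nu_i}\vec D_iu^{\nu_i},\qquad E_i\mapsto u^{-\nu_i}\vec E_iu^{\nu_{i+1}},\qquad F_i\mapsto u^{-\nu_{i+1}}\vec F_iu^{\nu_i}
\]
carry one presentation to the other.
\end{proof}

\end{document}
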